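\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mass}{\mathbf{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A linear isoperimetric inequality in mean convex domains]{A universal linear isoperimetric inequality\\ in mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a Euclidean domain, bounded or not, whose boundary has mean curvature at least $h>0$. We prove that the area of every compact hypersurface in $\Omega$ is at most $2/h$ times the sum of its boundary measure and its total absolute mean curvature. The constant depends neither on the dimension nor on the shape of $\Omega$. The inequality holds for arbitrary varifolds, with no density assumption, and in every codimension under the corresponding partial convexity hypothesis. A refined form of it is sharp for balls. We also show that the factor $2$ cannot be lowered to $1$ for varifolds.

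As applications, we obtain a universal Poincar\'e inequality on submanifolds of $\Omega$ and a linear filling inequality for cycles within $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The inequality of Michael and Simon \cite{MS} and Allard \cite{Allard} controls the area of a submanifold by its boundary and its mean curvature, with a constant that ignores the rest of its geometry. It has an elementary linear companion, valid for submanifolds of a ball, whose constant is proportional to the radius of the ball.

In this article we show that the ball can be replaced by any uniformly mean convex domain, at the cost of a factor smaller than $2$. The radius is then replaced by the reciprocal of the mean curvature of the boundary. Such domains can be far from convex. They may be unbounded, have infinite topology, and contain arbitrarily thin necks and sheets with arbitrarily large principal curvatures. None of this affects the constant.

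\subsection{The classical linear inequality}
Let $M\subset\R^{n+1}$ be a compact $m$-dimensional submanifold with mean curvature vector $\mathbf H$. If $M$ lies in a ball $B_R$, the divergence theorem applied to the field $x/R$ gives
\begin{equation}\label{ball}
\frac mR\,|M|\le|\partial M|+\int_M|\mathbf H| .
\end{equation}
Unlike the nonlinear Michael--Simon inequality, \eqref{ball} is homogeneous in the multiplicity of $M$, and it holds for varifolds with no lower bound on the density. See \cite{MenneScharrer} for nonlinear estimates on such diffuse objects. White \cite{White} characterized the compact ambient manifolds with suitably convex boundary in which a linear inequality holds. His constant comes from a compactness argument and depends on the ambient manifold.

Our interest in \eqref{ball} comes from the Minkowski inequality
\begin{equation}\label{mink}
\int_M|\mathbf H|\ge n\,|\mathbb S^n|^{\frac1n}|M|^{\frac{n-1}n}
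\end{equation}
for closed hypersurfaces. Cabr\'e, Cozzi, and Csat\'o \cite{CCC} proved a fractional Michael--Simon inequality on convex hypersurfaces, and recalled that the optimal constant in \eqref{mink} was unknown without convexity. For $n=2$, inequality \eqref{mink} has recently been established by Li and Li \cite{LiLi} and by Fogagnolo and Mazzieri \cite{FM}, the latter building on work of Topping \cite{Topping}. In \cite{FM}, the area hidden inside the mean convex hull of $M$ is estimated through the identity behind \eqref{ball}, with $R$ the circumradius. As explained there, the circumradius cannot be controlled when $n\ge3$. It is therefore natural to ask for a version of \eqref{ball} in containers that follow the shape of $M$.

We answer this last question. We do not prove \eqref{mink} for $n\ge 3$, which remains open.

\subsection{A universal inequality in mean convex domains}
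Throughout the paper, $1\le m\le n$ are integers and $\Omega\subset\R^{n+1}$ is an open set with non-empty boundary of class $C^2$. We denote by $\nu$ the exterior normal and by $\kappa_1\le\dots\le\kappa_n$ the principal curvatures, which are positive for balls. Our hypothesis is that
\begin{equation}\label{hyp}
\kappa_1+\dots+\kappa_m\ge h\quad\text{on }\partial\Omega,
\end{equation}
for some $h>0$. When $m=n$, this says that the mean curvature is at least $h$. For general $m$, it is a uniform version of the $m$-convexity studied by Sha \cite{Sha} and Wu \cite{Wu}.

We also fix a number $\rho_0\ge0$ such that $B_{\rho_0}(p-\rho_0\nu(p))\subset\Omega$ for all $p\in\partial\Omega$. The choice $\rho_0=0$ is always allowed, and \eqref{hyp} forces $h\rho_0\le m$. We set
\begin{equation}\label{lambda}
\lambda:=\frac{h}{2-h\rho_0/m}\in\Big[\frac h2,h\Big].
\end{equation}
The following is our main result.

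\begin{theorem}\label{main}
Assume \eqref{hyp}. Then, every compact immersed $C^2$ submanifold $M\subset\Omega$ of dimension $m$ satisfies
\begin{equation}\label{mainM}
\frac h2\,|M|\le\lambda\,|M|\le|\partial M|+\int_M|\mathbf H| .
\end{equation}
More generally, every $m$-varifold $V$ with compact support in $\Omega$ satisfies
\begin{equation}\label{mainV}
\lambda\,\Mass(V)\le\|\delta V\| .
\end{equation}
If $\Omega$ is bounded, $M$ and the support of $V$ only need to lie in $\overline\Omega$.
\end{theorem}

For $\Omega=B_R$ we may take $h=m/R$ and $\rho_0=R$. Then $\lambda=m/R$, and we recover \eqref{ball}, with equality for equatorial disks. Note also that \eqref{hyp} implies $\kappa_1+\dots+\kappa_k\ge kh/m$ for all $k\ge m$. Hence, the theorem applies in each of these dimensions as well.

The example of the ball suggests that \eqref{mainV} could always hold with $h$ in place of $\lambda$. This is not the case.

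\begin{proposition}\label{counter}
For every $n\ge2$ there exist a smooth domain $\Omega\subset\R^{n+1}$ whose boundary has mean curvature at least $1$, and an $n$-varifold $V$ with compact support in $\Omega$, such that $\|\delta V\|<\Mass(V)$.
\end{proposition}

Thus, the best universal constant $c$ in the inequality $c\,h\,\Mass(V)\le\|\delta V\|$ lies in $[1/2,1)$. We do not know its value.

\subsection{Applications}
The first consequence is a Poincar\'e inequality with the same right-hand side as the Michael--Simon inequality.

\begin{corollary}\label{poincare}
Assume \eqref{hyp} and let $M\subset\Omega$ be an $m$-dimensional $C^2$ submanifold without boundary, not necessarily compact or complete. Then, for every $p\ge1$,
$$
\lambda\,\|u\|_{L^p(M)}\le p\,\|\nabla_{\!M}u\|_{L^p(M)}+\|\mathbf Hu\|_{L^p(M)}\quad\text{for all }u\in C^1_c(M).
$$
In particular, if $M$ is minimal, the bottom of its Dirichlet spectrum is at least $h^2/16$.
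\end{corollary}

When $\Omega$ is bounded, Theorem \ref{main} gives $|M|\le(2/h)|\partial M|$ for every compact minimal $M\subset\overline\Omega$, and in particular for free boundary minimal submanifolds. The same bound holds for fillings that are constrained to remain in $\overline\Omega$.

\begin{corollary}\label{filling}
Assume \eqref{hyp} and that $\Omega$ is bounded. If $S$ is the boundary of an integral $m$-current supported in $\overline\Omega$, then it is the boundary of an integral $m$-current $T$ supported in $\overline\Omega$ with $\lambda\,\Mass(T)\le\Mass(S)$.
\end{corollary}

\subsection{Sketch of the proof of Theorem \ref{main}}
We need a vector field of length at most one whose divergence along every $m$-plane is at least $\lambda$. The obvious candidate is $-\nabla d$, where $d$ is the distance to $\R^{n+1}\setminus\Omega$. It works on planes tangent to the level sets of $d$. On a plane containing the normal direction, however, one principal curvature is missing, and the sum of the others may be very negative. A concave function of $d$ restores the sign. This is how $m$-plurisubharmonic exhaustions are built by Harvey and Lawson \cite{HL}; see Forstneri\v c \cite{Forstneric} for defining functions. But a fixed reparametrization gives no useful gradient bound, since \eqref{hyp} does not control the individual curvatures.

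We let the inscribed balls choose the amount of concavity at each point. For $x\in\Omega$, define
\begin{equation}\label{defU}
U(x):=\sup\Big\{\frac{\rho^2-|x-z|^2}{2\rho}\;:\;B_\rho(z)\subset\Omega\Big\}.
\end{equation}
This function is not new: $1/U$ is the density of the conformal metric of Kulkarni and Pinkall \cite{KP}. We prove that it is the barrier we need.

\begin{theorem}\label{barrier}
Assume \eqref{hyp}. Then, $U$ is $1$-Lipschitz, $d/2\le U\le d$, and for every $m$-dimensional subspace $P\subset\R^{n+1}$ it holds
$$
\tr_PD^2U\le-\lambda\quad\text{in }\Omega,\text{ in the sense of distributions.}
$$
\end{theorem}

Formula \eqref{defU} bounds $U$ from below, while Theorem \ref{barrier} requires bounds from above. These come from a dual description. Every probability measure on the complement of $\Omega$ produces a paraboloid lying above $U$. A suitable measure, carried by the points where the optimal ball touches $\partial\Omega$, gives equality at $x$. When $x$ is displaced by a vector $y$, we slide each contact point $p$ along $\partial\Omega$, following the reflection of $y$ across the hyperplane that bisects the segment from $x$ to $p$. The second order terms then form an average of the second fundamental forms at the contact points. Since all principal curvatures there are at most $1/\rho$, hypothesis \eqref{hyp} controls this average on every $m$-plane.

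\subsection{Plan of the paper}
In Section \ref{sec:U} we collect the properties of $U$ and its dual description. In Section \ref{sec:hess} we prove the pointwise second order estimate. In Section \ref{sec:main} we deduce Theorems \ref{barrier} and \ref{main}, and in Section \ref{sec:app} the two corollaries. Section \ref{sec:counter} contains the proof of Proposition \ref{counter}.

\subsection{Notation}
Balls are open, and $B_1$ is centered at the origin. Mean curvatures are sums, not averages, of principal curvatures. We write $\tr_PQ$ for the trace of the restriction of a quadratic form $Q$ to $P$, and $\dive_PX$ for the divergence of $X$ along $P$. An $m$-varifold $V$ is a Radon measure on the set of pairs $(x,P)$, with $P$ an $m$-dimensional subspace. Its total mass is $\Mass(V)$, and
$$
\|\delta V\|:=\sup\Big\{\int\dive_PX(x)\,dV(x,P)\;:\;X\in C^1_c(\R^{n+1};\R^{n+1}),\ |X|\le1\Big\}.
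$$
For the varifold of a compact submanifold $M$ we have $\|\delta V\|\le|\partial M|+\int_M|\mathbf H|$. We refer to \cite{Simon} for varifolds and currents.

\section{The Kulkarni--Pinkall function and its dual description}\label{sec:U}

\noindent
From now on we assume \eqref{hyp}. We start with some elementary facts.

\begin{lemma}\label{basic}
Every ball contained in $\Omega$ has radius at most $m/h$. The function $U$ is $1$-Lipschitz and satisfies $d/2\le U\le d$. The supremum in \eqref{defU} is attained.
\end{lemma}

\begin{proof}
If $B_\rho(z)\subset\Omega$, then $\rho\le d(z)$. The ball $B_{d(z)}(z)$ touches $\partial\Omega$ at a point where all principal curvatures are at most $1/d(z)$. Hence $h\le m/d(z)\le m/\rho$.

The positive part of $x\mapsto(\rho^2-|x-z|^2)/(2\rho)$ is $1$-Lipschitz in $\R^{n+1}$ and vanishes outside $B_\rho(z)$. Thus $U$, extended by zero, is $1$-Lipschitz, and $U\le d$. The choice $z=x$, $\rho=d(x)$ gives $U\ge d/2$.

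Finally, the quantity in \eqref{defU} is at most $\rho/2$. Along a maximizing sequence we therefore have, eventually, $d(x)/2\le\rho\le m/h$ and $|x-z|<\rho$. A subsequence converges to a ball, which is again contained in $\Omega$.
\end{proof}

We call a ball attaining the supremum \emph{optimal} at $x$. The next lemma says that $x$ lies in the hyperbolic convex hull of the points where such a ball touches $\partial\Omega$. This property goes back to \cite{KP}. We include a proof.

\begin{lemma}\label{contact}
Let $B_\rho(z)$ be optimal at $x$. Then $\rho\ge\rho_0$. Moreover, if the optimal ball is $B_1$, there are finitely many points $p_j\in\partial B_1\cap\partial\Omega$ and weights $t_j>0$ such that
\begin{equation}\label{bary}
\sum_jt_j=1\quad\text{and}\quad\sum_jt_jp_j=\bar x:=\frac{2x}{1+|x|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the optimal ball is $B_1$, and let $Z:=\partial B_1\cap\partial\Omega$, a compact set. If $\bar x$ is not in the convex hull of $Z$, there is an affine function $y\mapsto w\cdot y+c$ which is positive at $\bar x$ and negative on $Z$. Set
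$$
g(y):=w\cdot y+c\,\frac{1+|y|^2}2,\qquad f_\varepsilon(y):=1-|y|^2+\varepsilon g(y).
$$
Then $g<0$ on $Z$ and $g(x)=\frac{1+|x|^2}{2}(w\cdot\bar x+c)>0$.

For small $\varepsilon>0$, the set $\{f_\varepsilon>0\}$ is a ball $B_{\rho_\varepsilon}(z_\varepsilon)$, which tends to $B_1$ as $\varepsilon\to0$. We claim that it is contained in $\Omega$. Otherwise, there are $\varepsilon_k\to0$ and points $y_k\notin\Omega$ with $f_{\varepsilon_k}(y_k)>0$. These points satisfy $|y_k|\ge1$, and a subsequence converges to a point of $Z$. Along it we eventually have $g(y_k)<0$, and so $f_{\varepsilon_k}(y_k)<0$, a contradiction.

Completing the square, we find that
$$
\frac{\rho_\varepsilon^2-|x-z_\varepsilon|^2}{2\rho_\varepsilon}
=\frac{f_\varepsilon(x)}{\sqrt{4+\varepsilon^2(|w|^2-c^2)}}
=\frac{1-|x|^2}2+\frac\varepsilon2\,g(x)+O(\varepsilon^2).
$$
This contradicts the optimality of $B_1$. Hence \eqref{bary} holds.

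As $|\bar x|<1$, at least two of the $p_j$ are distinct. By translation and scaling, every optimal ball $B_\rho(z)$ touches $\partial\Omega$ at two points $p\neq p'$. If $\rho<\rho_0$, then $\overline{B_\rho(z)}\setminus\{p\}\subset B_{\rho_0}(p-\rho_0\nu(p))\subset\Omega$. This is impossible, since $p'\notin\Omega$.
\end{proof}

We now produce paraboloids lying above $U$. Given finitely many points $q_j$ and weights $\mu_j\ge0$ with sum one, we define their mean $\bar q$ and deviation $\sigma\ge 0$ by
$$
\bar q:=\sum_j\mu_jq_j,\qquad\sigma^2:=\sum_j\mu_j|q_j-\bar q|^2 .
$$

\begin{lemma}\label{dual}
If all the $q_j$ lie outside $\Omega$ and $\sigma>0$, then
\begin{equation}\label{dual1}
U(x')\le\frac{\sigma^2+|x'-\bar q|^2}{2\sigma}\quad\text{for all }x'\in\Omega .
\end{equation}
Equivalently, setting $e:=\sum_j\mu_j(|q_j|^2-1)$,
\begin{equation}\label{dual2}
U(x')\le\frac{1-|x'|^2}2+\frac{|\bar q-(1+\sigma)x'|^2}{2\sigma(1+\sigma)}+\frac e{2(1+\sigma)} .
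\end{equation}
\end{lemma}

\begin{proof}
If $B_\rho(z)\subset\Omega$, then $\rho^2\le\sum_j\mu_j|q_j-z|^2=\sigma^2+|\bar q-z|^2$. By the triangle and Cauchy--Schwarz inequalities,
$$
\frac{|x'-\bar q|^2}\sigma+\frac{|x'-z|^2}\rho\ge\frac{|\bar q-z|^2}{\sigma+\rho}\ge\rho-\sigma .
$$
Rearranging and taking the supremum over the balls, we get \eqref{dual1}.

Since $\sigma^2+|\bar q|^2=1+e$, we have
\begin{align*}
&(1+\sigma)\big(\sigma^2+|x'-\bar q|^2-\sigma(1-|x'|^2)\big)\\
&\qquad=(1+\sigma)(1+e-\sigma)-|\bar q|^2+|\bar q-(1+\sigma)x'|^2
=\sigma e+|\bar q-(1+\sigma)x'|^2 .
\end{align*}
Thus, the right-hand sides of \eqref{dual1} and \eqref{dual2} coincide.
\end{proof}

\section{A pointwise second order estimate}\label{sec:hess}

\noindent
The following proposition is the core of the paper.

\begin{proposition}\label{pointwise}
For every $x\in\Omega$ there exist a vector $\xi$ and a quadratic form $Q$ such that
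\begin{equation}\label{taylor}
U(x+y)\le U(x)+\xi\cdot y-\tfrac12\,Q(y)+o(|y|^2)\quad\text{as }y\to0,
\end{equation}
and $\tr_PQ\ge\lambda$ for every $m$-dimensional subspace $P$.
\end{proposition}

\begin{proof}
Let $B_\rho(z)$ be optimal at $x$ and set $\theta:=h\rho/m$. By Lemmas \ref{basic} and \ref{contact}, $h\rho_0/m\le\theta\le1$. We translate and dilate so that the optimal ball becomes $B_1$. This multiplies $h$, $\lambda$, and $Q$ by $\rho$. Hence, we may assume that $h=m\theta$, and it suffices to achieve
\begin{equation}\label{goal}
\tr_PQ\ge\frac{m\theta}{2-\theta}.
\end{equation}
Take $p_j$, $t_j$, and $\bar x$ from Lemma \ref{contact}, and let $v:=(1-|x|^2)/(1+|x|^2)\in(0,1]$. We will use the identities
\begin{equation}\label{ids}
\bar x=(1+v)x,\quad\ \bar x\cdot x=1-v,\quad\ 1-|\bar x|^2=v^2,\quad\ |p_j-x|^2=\frac{2(1-\bar x\cdot p_j)}{1+v}.
\end{equation}

\smallskip
\emph{Step 1. Moving the contact points.}
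At $p_j$ we have $\nu(p_j)=p_j$. Let $A_j$ be the second fundamental form of $\partial\Omega$ there, regarded as a quadratic form on $p_j^\perp$. Writing $\partial\Omega$ as a graph over its tangent plane, we obtain for small $\tau\in p_j^\perp$ a point
$$
\pi_j(\tau)=p_j+\tau-\Big(\tfrac12A_j(\tau)+o(|\tau|^2)\Big)p_j\in\partial\Omega .
$$
It satisfies
\begin{equation}\label{Sj}
|\pi_j(\tau)|^2=1+S_j(\tau)+o(|\tau|^2),\quad\text{where }S_j(\tau):=|\tau|^2-A_j(\tau).
\end{equation}
As $B_1\subset\Omega$, the form $S_j$ is non-negative.

For $y\in\R^{n+1}$, consider the linear functions
$$
\gamma_j(y):=\frac{y\cdot(p_j-x)}{|p_j-x|^2},\qquad c_j(y):=\big(y+2\gamma_j(y)x\big)\cdot p_j,\qquad\bar c(y):=\sum_jt_jc_j(y).
$$
The map $R_jy:=y-2\gamma_j(y)(p_j-x)$ is a reflection. The orthogonal projection of $R_jy$ onto $p_j^\perp$ is
$$
\tau_j(y):=y+2\gamma_j(y)x-c_j(y)p_j .
$$
Let $a>0$ be a constant to be chosen. For small $y$, we apply Lemma \ref{dual} at $x'=x+y$ with
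$$
q_j:=\pi_j\big(a\tau_j(y)\big),\qquad\mu_j:=t_j\big(1+ac_j(y)-a\bar c(y)\big).
$$
These weights are positive and have sum one. At $y=0$ we have $\bar q=\bar x$ and, by \eqref{ids}, $\sigma=v>0$. Moreover, \eqref{Sj} gives
\begin{equation}\label{eexp}
e=a^2\sum_jt_jS_j(\tau_j(y))+o(|y|^2).
\end{equation}

\smallskip
\emph{Step 2. The first order terms.}
We omit the argument $y$ from $\gamma_j$, $c_j$, $\bar c$, and $\tau_j$. By \eqref{bary} and \eqref{ids}, the part of $\bar q$ which is linear in $y$ equals $a$ times
$$
\sum_jt_j\big(\tau_j+(c_j-\bar c)p_j\big)=y+\Big(2\sum_jt_j\gamma_j-(1+v)\bar c\Big)x .
$$
Using the definition of $c_j$, and then the last identity in \eqref{ids}, we compute
\begin{align*}
2\sum_jt_j\gamma_j-(1+v)\bar c&=2\sum_jt_j\gamma_j(1-\bar x\cdot p_j)-(1+v)\,\bar x\cdot y\\
&=(1+v)\sum_jt_j\,y\cdot(p_j-x)-(1+v)\,\bar x\cdot y=-\bar x\cdot y .
\end{align*}
Consequently,
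$$
\bar q=\bar x+a\big(y-(\bar x\cdot y)x\big)+O(|y|^2).
$$
Since $\sigma^2=1+e-|\bar q|^2$ and $\bar x\cdot x=1-v$, it follows that $\sigma^2=v^2-2av\,\bar x\cdot y+O(|y|^2)$. That is,
$$
\sigma=v-a\,\bar x\cdot y+O(|y|^2).
$$
The terms in $(\bar x\cdot y)x$ now cancel, and we are left with
\begin{equation}\label{Deltaexp}
\bar q-(1+\sigma)(x+y)=(a-1-v)\,y+O(|y|^2).
\end{equation}
We insert \eqref{eexp} and \eqref{Deltaexp} into \eqref{dual2}. As $U(x)=(1-|x|^2)/2$, we obtain \eqref{taylor} with $\xi=-x$ and
$$
Q(y):=\Big(1-\frac{(1+v-a)^2}{v(1+v)}\Big)|y|^2-\frac{a^2}{1+v}\sum_jt_jS_j(\tau_j(y)).
$$

\smallskip
\emph{Step 3. The trace.}
Compose $S_j$ with the orthogonal projection onto $p_j^\perp$. The resulting form on $\R^{n+1}$ has eigenvalues
$$
1-\kappa_1(p_j)\ge\dots\ge1-\kappa_n(p_j)\ge0,
$$
together with an additional zero. Its trace on any $m$-dimensional subspace is at most the sum of the $m$ largest of them. By \eqref{hyp}, this sum is at most $m(1-\theta)$. Since $R_j$ is an isometry, we deduce that $\tr_P(S_j\circ\tau_j)\le m(1-\theta)$ for every $P$. Therefore
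$$
\frac{\tr_PQ}m\ge1-\frac{(1+v-a)^2}{v(1+v)}-\frac{a^2(1-\theta)}{1+v}.
$$
With the choice $a=(1+v)/(1+v(1-\theta))$, the right-hand side equals
$$
1-\frac{(1+v)(1-\theta)}{1+v(1-\theta)}=\frac{\theta}{1+v(1-\theta)}\ge\frac\theta{2-\theta}.
$$
This is \eqref{goal}.
\end{proof}

\section{The linear isoperimetric inequality}\label{sec:main}

\noindent
We first pass from the pointwise estimate to the distributional one.

\begin{proof}[Proof of Theorem \ref{barrier}]
By Lemma \ref{basic}, only the Hessian bound remains to be proved. Fix $P$ and an affine plane $\Pi$ parallel to $P$. Let $f$ be the restriction of $U+\lambda|x|^2/(2m)$ to $\Pi\cap\Omega$. We claim that $f$ is superharmonic.

Let $D$ be a ball of $\Pi$ with closure in $\Omega$, and let $u$ be harmonic in $D$, continuous in $\overline D$, with $u\le f$ on $\partial D$. By Proposition \ref{pointwise}, at each point of $D$ the function $f-u-\varepsilon|x|^2$ is touched from above, up to an error $o(|y|^2)$, by a quadratic polynomial with Laplacian at most $-2m\varepsilon$. Hence, for $\varepsilon>0$, it has no minimum in $D$. Letting $\varepsilon\to0$, we get $u\le f$ in $D$, which proves the claim.

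Thus $\Delta_\Pi U\le-\lambda$ in the sense of distributions on each plane $\Pi$. Fubini's theorem concludes the proof.
\end{proof}

Let $\eta_\varepsilon$ be a standard mollifier supported in $B_\varepsilon$. By Theorem \ref{barrier}, the smooth function $U_\varepsilon:=U*\eta_\varepsilon$ satisfies
\begin{equation}\label{moll}
|\nabla U_\varepsilon|\le1\quad\text{and}\quad\tr_PD^2U_\varepsilon\le-\lambda\qquad\text{in }\{d>\varepsilon\},\text{ for every }P.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ have compact support in $\Omega$, and choose $\varepsilon$ so small that this support lies in $\{d>\varepsilon\}$. Take a cutoff function $\zeta\in C^\infty_c(\{d>\varepsilon\})$, with $0\le\zeta\le1$ and $\zeta=1$ near the support of $V$. By \eqref{moll}, the field $X:=-\zeta\nabla U_\varepsilon$ satisfies $|X|\le1$ and
$$
\lambda\,\Mass(V)\le\int\dive_PX\,dV\le\|\delta V\| .
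$$
This is \eqref{mainV}, of which \eqref{mainM} is a particular case.

Suppose now that $\Omega$ is bounded. For small $\delta>0$, the parallel set
$$
\Omega_\delta:=\{x:\dist(x,\overline\Omega)<\delta\}
$$
has $C^2$ boundary, with principal curvatures $\kappa_i/(1+\delta\kappa_i)$; see \cite[Section 14.6]{GT}. It satisfies \eqref{hyp} with a constant $h_\delta\to h$, and it admits the same interior radius $\rho_0$. Hence, the corresponding constants $\lambda_\delta$ in \eqref{lambda} tend to $\lambda$. A varifold supported in $\overline\Omega$ has compact support in $\Omega_\delta$. It suffices to apply \eqref{mainV} in $\Omega_\delta$ and let $\delta\to0$.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{poincare}]
Let $V$ be the varifold carried by $M$ with multiplicity $|u|^p$. Integrating by parts on $M$, we find that
$$
\|\delta V\|\le\int_M\big(p\,|u|^{p-1}|\nabla_{\!M}u|+|\mathbf H|\,|u|^p\big).
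$$
The inequality follows from \eqref{mainV} and H\"older's inequality. For the last statement, take $p=2$ and recall that $\lambda\ge h/2$.
\end{proof}

A filling of least mass in $\overline\Omega$ may press against $\partial\Omega$. To handle this, we use that our vector field is transversal to the boundary.

\begin{proof}[Proof of Corollary \ref{filling}]
By the compactness theorem for integral currents, there is a current $T$ of least mass among those supported in $\overline\Omega$ with boundary $S$. Let $\Omega_\delta$ and $\lambda_\delta$ be as in Section \ref{sec:main}. Denote by $U^\delta$ and $d^\delta$ the function \eqref{defU} and the distance function of $\Omega_\delta$, and set $Y:=\nabla(U^\delta*\eta_{\delta/2})$. By \eqref{moll}, we have $|Y|\le1$ and $\dive_PY\le-\lambda_\delta$ in a neighborhood of $\overline\Omega$.

We claim that $Y$ points strictly into $\Omega$ along $\partial\Omega$ when $\delta$ is small. Being bounded and of class $C^2$, the set $\Omega$ has a positive interior radius $r$, and so does $\Omega_\delta$. We use in \eqref{defU} the ball of radius $r$ tangent to $\partial\Omega_\delta$ at the nearest point. This gives
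$$
d^\delta-\frac{(d^\delta)^2}{2r}\le U^\delta\le d^\delta\quad\text{wherever }d^\delta<r.
$$
Thus $U^\delta=d^\delta+O(\delta^2)$ within distance $\delta/2$ of $\partial\Omega$. There, $d^\delta-\delta$ is the signed distance to $\partial\Omega$, which is of class $C^2$. Hence $Y=-\nu+O(\delta)$ on $\partial\Omega$, as claimed.

The flow $\phi_t$ of $Y$ therefore maps $\overline\Omega$ into itself for $t\ge0$. Let $Z_t$ be the current swept by $S$ during the time interval $[0,t]$, oriented so that $\partial Z_t=(\phi_t)_\#S-S$. Since $|Y|\le1$, we have $\Mass(Z_t)\le t\,\Mass(S)+o(t)$. The current $(\phi_t)_\#T-Z_t$ is a competitor for $T$, and so
$$
\Mass(T)\le\Mass\big((\phi_t)_\#T\big)+\Mass(Z_t)\le(1-t\lambda_\delta)\Mass(T)+t\,\Mass(S)+o(t).
$$
We conclude by letting $t\to0^+$ and then $\delta\to0$.
\end{proof}

\section{The constant cannot be one}\label{sec:counter}

\noindent
A surface with constant mean curvature $1$ has as much total mean curvature as area. We lower the ratio of these two quantities by pushing part of an unduloid inwards and suspending it from its original position with flat fins.

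\begin{proof}[Proof of Proposition \ref{counter}]
Let first $n=2$. Let $\Sigma\subset\R^3$ be the Delaunay unduloid with mean curvature $1$ whose distance $r$ from the axis oscillates between $1/2$ and $3/2$, and let $\Omega$ be the region it encloses. Let $\Gamma$ be one period of its profile curve, from one neck to the next, with arclength $ds$ and exterior normal $\nu$. We call $k_1$ the curvature of $\Gamma$, and $k_2=1-k_1$ the other principal curvature. At the bulge we have $r=3/2$, $k_1=1/3$, and $k_2=2/3$.

Set $\omega:=4/3$. At the bulge, $r>\omega$ and $r(1-2k_1k_2)-\omega k_2=\frac56-\frac89<0$. Hence, there is a closed arc $I\subset\Gamma$ around the bulge on which
\begin{equation}\label{arc}
r>\omega\quad\text{and}\quad r(1-2k_1k_2)-\omega k_2<0 .
\end{equation}
Let $\varphi$ be a smooth function on $\Gamma$, positive in the interior of $I$ and zero elsewhere. For small $\varepsilon>0$, move each point of $\Gamma$ by $-\varepsilon\varphi\nu$. We obtain a curve $\Gamma_\varepsilon$, containing the image $I_\varepsilon$ of $I$. Let $\Sigma_\varepsilon$ be the surface of revolution generated by $\Gamma_\varepsilon$, and $D_\varepsilon$ the planar region between $I$ and $I_\varepsilon$. We denote by $H_\varepsilon$, $r_\varepsilon$, and $\nu_\varepsilon$ the mean curvature, radius, and normal of $\Sigma_\varepsilon$. For small $\varepsilon$, we have $H_\varepsilon>0$ on $\Gamma_\varepsilon$ and $H_\varepsilon r_\varepsilon>\omega$ on $I_\varepsilon$.

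Define $V_\varepsilon$ as the varifold of $\Sigma_\varepsilon$ plus $\omega$ times the integral, over $\vartheta\in[0,2\pi]$, of the varifolds of the rotations of $D_\varepsilon$ by the angle $\vartheta$. Its mass is
$$
M_\varepsilon:=|\Sigma_\varepsilon|+2\pi\omega|D_\varepsilon| .
$$
We apply the divergence theorem on $\Sigma_\varepsilon$ and on each rotated copy of $D_\varepsilon$. Apart from the contribution of the two neck circles, the first variation of $V_\varepsilon$ along a field $X$ equals
$$
\int_0^{2\pi}\bigg(\int_{\Gamma_\varepsilon}\big(H_\varepsilon r_\varepsilon-\omega\chi_{I_\varepsilon}\big)X\cdot\nu_\varepsilon\,ds+\omega\int_IX\cdot\nu\,ds\bigg)d\vartheta,
$$
where the curves are understood to be rotated by $\vartheta$. As $H_\varepsilon r_\varepsilon-\omega\chi_{I_\varepsilon}>0$, for $|X|\le1$ this is at most
$$
C_\varepsilon:=\int_{\Sigma_\varepsilon}H_\varepsilon+2\pi\omega\big(|I|-|I_\varepsilon|\big).
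$$
Note that $C_0=M_0$. The standard first variation formulas give, at $\varepsilon=0$,
\begin{align*}
\frac d{d\varepsilon}\int_{\Sigma_\varepsilon}H_\varepsilon&=-2\pi\int_I2k_1k_2\,r\varphi\,ds,&\frac d{d\varepsilon}|I_\varepsilon|&=-\int_Ik_1\varphi\,ds,\\
\frac d{d\varepsilon}|\Sigma_\varepsilon|&=-2\pi\int_Ir\varphi\,ds,&\frac d{d\varepsilon}|D_\varepsilon|&=\int_I\varphi\,ds .
\end{align*}
Since $1-k_1=k_2$, we deduce from \eqref{arc} that
$$
\frac d{d\varepsilon}\Big|_{\varepsilon=0}(C_\varepsilon-M_\varepsilon)=2\pi\int_I\big(r(1-2k_1k_2)-\omega k_2\big)\varphi\,ds<0 .
$$
We fix $\varepsilon$ with $C_\varepsilon<M_\varepsilon$, and let $V$ be the sum of $N$ consecutive translates of $V_\varepsilon$ along the axis. The contributions of the intermediate necks cancel, and the two extreme ones have total length $2\pi$. Therefore, for large $N$,
$$
\|\delta V\|\le NC_\varepsilon+2\pi<NM_\varepsilon=\Mass(V).
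$$

The varifold $V$ is supported in $\overline\Omega$. By periodicity, the parallel sets $\Omega_\delta$ are smooth for small $\delta$, and their mean curvature tends to $1$ uniformly. As the last inequality is strict, a dilation of $\Omega_\delta$ and $V$ proves the proposition for $n=2$.

For $n\ge3$, we take the product of this domain with $\R^{n-2}$, and the product of this varifold with a ball of radius $L$ in $\R^{n-2}$. The ratio between first variation and mass increases by at most $(n-2)/L$. Thus, it remains below $1$ when $L$ is large.
\end{proof}

\end{document}
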